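\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\sgn}{\operatorname{sign}}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{constr}[dfn]{Construction}

\begin{document}

\title[Rational curves on Artin-Mumford double solids]{Rational curves on Artin-Mumford double solids\\ via Cayley octads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okamura's classification of the components of the spaces of rational curves on Artin-Mumford double solids.
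Lines and conics are read off from the eight base points of a net of quadrics.
All higher degrees are reduced to the twelve lines through a general point.
\end{abstract}

\keywords{Rational curves, Fano threefolds, moduli spaces, Cayley octads}
\subjclass[2020]{14H10, 14J45}

\maketitle

\section{Introduction}\label{sec:intro}

The ground field is algebraically closed of characteristic $0$.
The singular members of a general web $W\cong\PP^3$ of quadric surfaces form a quartic surface with ten nodes, called a \textit{quartic symmetroid}.
The double cover $\pi\colon X\to W$ branched along it is an \textit{Artin-Mumford double solid}.
It is a Fano threefold with $-K_X=2H$, where $H=\pi^*\OO(1)$ is the ample generator of $\mathrm{Pic}(X)$.
Artin and Mumford \cite{AM} showed that $X$, although unirational, is not stably rational, by finding $2$-torsion in the Brauer group of a resolution.
Geometric Manin's Conjecture predicts that this torsion doubles the number of main families of rational curves, and Okamura confirmed the prediction.

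We give a new proof of his result \cite[Theorem 1.1]{Oka}:

\begin{thm}[= Theorem \ref{thm:lines} + Theorem \ref{thm:higher}]\label{thm:main}
Let $X$ be a general Artin-Mumford double solid.
\begin{enumerate}[(1)]
\item The space $\Mor(\PP^1,X,1)$ has exactly two irreducible components $M_1^+,M_1^-$, both of dimension $5$.
\item For $d\ge2$, the space $\Mor(\PP^1,X,d)$ of maps of $H$-degree $d$ has exactly four irreducible components $R_d^+,R_d^-,N_d^+,N_d^-$, all of dimension $2d+3$.
The members of $N_d^\pm$ are $d$-sheeted covers of lines of $M_1^\pm$.
A general member of $R_d^\pm$ is a very free embedding.
\end{enumerate}
The Kontsevich spaces $\Mb_{0,0}(X,d)$, $d\ge1$, have the same description, with all components of dimension $2d$.
\end{thm}

To our knowledge, the proof in \cite{Oka} is the only one in the literature.
It first shows that $X$ is factorial, in order to apply three general theorems of \cite{OkaGt}: the classification of subvarieties with large $a$-invariant, the classification of $a$-covers, and Movable Bend-and-Break.
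It treats lines and conics by means of linear systems on an Enriques surface, the Reye congruence, and a case analysis of the $126$ conic bundles on a del Pezzo surface of degree $2$.
It tells the components apart using Artin and Mumford's analysis of torsion $1$-cycles.

None of these results is used here.
We need only classical projective geometry, the basic theory of free curves and stable maps, and vanishing on surfaces.
After a direct dimension count, the proof has three steps.
\begin{itemize}
\item A rational curve in the smooth locus of $X$ lifts to a family of lines in $\PP^3$.
The parity of the degree of this family is a deformation invariant, which we call the \textit{sign}.
\item The lines on a general surface in $|H|$ are indexed by a sign and a pair of base points of a net of quadrics.
Monodromy permutes the eight base points arbitrarily.
This leaves two families of lines and two families of conics.
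\item Every family of curves through a general point $x$ contains a \textit{star}, that is, a union of lines through $x$ glued to a contracted curve.
The case of conics lets us exchange two lines of a star at a time.
\end{itemize}

The last step gives a pointed form of the theorem, from which the unpointed form follows.

\begin{thm}[= Theorem \ref{thm:pointed}]\label{thm:semimain}
Let $x\in X$ be very general and let $d\ge2$.
Apart from the covers of the twelve lines through $x$, the fiber of $\Mb_{0,1}(X,d)\to X$ over $x$ has exactly two irreducible components, one of each sign.
\end{thm}

Several of the ideas come from earlier work.
Degenerating to trees of free lines inside a fiber of the evaluation map is the method of Harris-Roth-Starr \cite{HRS}, which Coskun-Starr \cite{CS} adapted to fibers of jumping dimension.
Specializations to lines attached to contracted components appear, for instance, in \cite{Tseng}.
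The reduction to relations in low degree, and the use of an adjoint divisor in Lemma \ref{lem:nonfree}, follow Lehmann-Tanimoto \cite{LT}.
The $\PP^1$-bundle behind the sign is the one that represents the Brauer class in \cite[Section 6.3]{Bea}.
The description of bitangents by a Cayley octad is classical \cite[Section 6.3]{Dol}, and the two families of lines already appear in \cite{Verra}.
Hadan \cite{Hadan} used the monodromy of plane sections to classify the conics touching a quartic surface with $13$ nodes.
The idea of joining two positive lines to two negative lines through a conic bundle on a hyperplane section is Okamura's.

\subsection*{Outline}
Section \ref{sec:prelim} recalls standard facts on rational curves.
Section \ref{sec:AM} constructs $X$, defines the sign, and describes the lines on a hyperplane section.
In Section \ref{sec:curves} we compute dimensions (Subsection \ref{sub:dim}), classify lines and conics (Subsection \ref{sub:low}), and treat all higher degrees (Subsection \ref{sub:high}).

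\section{Preliminaries}\label{sec:prelim}

Our hypotheses and conclusions are unaffected by extensions of algebraically closed fields, and a web is defined over a countable such field.
We therefore work over $\mathbb{C}$.

Let $Y$ be a polarized projective variety of dimension $n$.
We write $\Mb_{0,r}(Y,d)$ for the space of $r$-pointed stable maps of genus $0$ and degree $d$.
On the level of stacks, $\Mb_{0,r+1}(Y,d)$ is the universal curve over $\Mb_{0,r}(Y,d)$.
For $Y=\PP^n$ the stack is smooth and irreducible of dimension $(n+1)d+n-3+r$, and the maps with reducible domain form a divisor \cite{FP}, \cite{KP}.

A nonconstant map $f\colon\PP^1\to Y$ is \textit{free} (resp.\ \textit{very free}) if its image lies in the smooth locus and $f^*T_Y$ is nef (resp.\ ample).

\begin{lem}[\cite{Kol}, Sections II.3 and II.7; \cite{FP}]\label{lem:standard}
\leavevmode
\begin{enumerate}[(1)]
\item If an irreducible family of maps from $\PP^1$ to the smooth locus of $Y$ is nonconstant on each member and sweeps out a dense subset, then its general member is free.
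If all members also send $0$ to the same point, the general member is very free.
\item A general deformation of a free curve avoids any given closed subset of codimension at least $2$.
If $n\ge3$, a general deformation of a very free curve is a very free embedding.
\item Let $f\colon C\to Y$ be a stable map whose noncontracted components are all free.
Then $H^1(C,f^*T_Y(-p))=0$ for every smooth point $p\in C$.
Hence, as stacks, $\Mb_{0,0}(Y,d)$ is smooth of dimension $-K_Y\cdot f_*C+n-3$ at $f$, and the evaluation map $\Mb_{0,1}(Y,d)\to Y$ is smooth at pointed maps of this kind.
In particular, such a map lies on only one component of $\Mb_{0,0}(Y,d)$, or of the fiber of the evaluation map.
\end{enumerate}
\end{lem}

Suppose that an irreducible family $T$ of distinct integral rational curves sweeps out a dense subset of $Y$, and let $\tilde Y\to Y$ be a resolution.
By (1) and (3), the strict transform $\tilde C$ of a general member is free, and
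\begin{equation}\label{eq:bound}
\dim T\le -K_{\tilde Y}\cdot\tilde C+\dim Y-3 .
\end{equation}

We use Mori's bend-and-break in the following form (cf.\ \cite{HRS}).

\begin{lem}\label{lem:BB}
Let $x\ne y$ be points of $Y$.
Every complete curve in the fiber of $\Mb_{0,2}(Y,d)\to Y\times Y$ over $(x,y)$ contains a map with reducible domain.
\end{lem}
\begin{proof}
We may assume that $Y$ is a projective space.
Choose vectors $u,v$ representing $x,y$.
A map with irreducible domain in this fiber can be written as $(s:t)\mapsto us^d+\dots+vt^d$, uniquely up to multiplying $t$ by a $d$-th root of unity.
So these maps form an open subset of a finite quotient of an affine space, which contains no complete curve.
\end{proof}

\section{Artin-Mumford double solids}\label{sec:AM}

\subsection{Construction of AM double solids}\label{sub:constr}

\begin{constr}[e.g., \cite{Bea}, Section 6.3]\label{constr}
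Let $W\subset|\OO_{\PP^3}(2)|$ be a linear system of dimension $3$, and let $\DD=\{\det=0\}\subset W$ be the quartic surface of singular quadrics.
We assume the following.
\begin{enumerate}[(a)]
\item $W$ has no base point.
\item $W$ contains no quadric of rank $1$ and ten of rank $2$.
These ten are the singular points of $\DD$, and they are nodes.
\item $\DD$ contains no line.
\end{enumerate}
These conditions hold for the \textit{excellent} webs considered in \cite{Oka}, and a general web is excellent (\cite{Cos}, \cite[Section 7.2]{DK}).
We make no other generality assumption.

Let $\pi\colon X\to W$ be the double cover $z^2=\det$, and let $\iota$ be its involution.
The singular points of $X$ are ten nodes, and we write $X^\circ$ for their complement.
A point of $X$ is a quadric of $W$ together with a connected family of lines on it; for a smooth quadric, this is one of the two rulings.
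More precisely, $X$ is the Stein factorization of
\[
\Sigma=\{(r,Q)\in\mathbb{G}(1,\PP^3)\times W\mid r\subset Q\}\longrightarrow W .
\]
Over $X^\circ$, the map $g\colon\Sigma\to X$ is a $\PP^1$-bundle in the analytic topology, and its fibers are conics in the Pl\"ucker embedding.
\end{constr}

A \textit{line} on $X$ is a curve of $H$-degree $1$.
It maps isomorphically onto a line of $W$.
The points of the dual space $W^\vee$ are the nets $N\subset W$, and the members of $|H|$ are the surfaces $S_N=\pi^{-1}(N)$.
By (a), every net has a finite base locus.

\begin{lem}\label{lem:sections}
Every $S_N$ is irreducible with at worst Du Val singularities.
The integral rational curves of degree $d$ on $S_N$ form a family of dimension at most $d-1$.
\end{lem}
\begin{proof}
By (c), the plane quartic $N\cap\DD$ is either reduced or a double smooth conic.
Suppose it is a double conic, so that $N$ is tangent to $\DD$ along the conic.
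At a quadric of rank $3$ with vertex $v$, the tangent plane to $\DD$ is the net of quadrics through $v$.
So the vertices of the rank $3$ quadrics on the conic are base points of $N$.
Infinitely many of these quadrics then share a vertex.
They span $N$, so $N\subset\DD$, contrary to (c).

Thus $N\cap\DD$ is reduced and contains no line.
By B\'ezout's theorem it has no quadruple point, and no triple point with another triple point infinitely near.
Its singularities are therefore simple, and the double plane $S_N$ is irreducible and Du Val \cite[II.8, III.7]{BHPV}.
The canonical class of its minimal resolution is $-H$, so \eqref{eq:bound} gives the last claim.
\end{proof}

\subsection{The sign of a curve}\label{sub:sign}

Let $h$ be the Pl\"ucker class on $\Sigma^\circ=g^{-1}(X^\circ)$.
It has degree $2$ on the fibers of $g$.
By the Gysin sequence
\[
0\to H^2(X^\circ,\ZZ/2)\xrightarrow{g^*}H^2(\Sigma^\circ,\ZZ/2)\to H^2(\PP^1,\ZZ/2),
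\]
there is a unique $w\in H^2(X^\circ,\ZZ/2)$ with $g^*w\equiv h \pmod 2$.

\begin{dfn}
The \textit{sign} of a stable map $f\colon C\to X^\circ$ is $\sgn(f)=(-1)^{\langle w,f_*[C]\rangle}$.
\end{dfn}

If $\tilde f\colon C\to\Sigma^\circ$ lifts $f$, then $\sgn(f)=(-1)^{\deg\tilde f^*h}$.
The sign is multiplicative over the components of $C$, and it is constant in connected families of maps to $X^\circ$.
So an irreducible family whose general member avoids the nodes has a well-defined sign.

\subsection{Cayley octads}\label{sub:octads}

Let $U\subset W^\vee$ be the dense open set of nets $N$ which have eight distinct base points and for which $N\cap\DD$ is smooth.
Such a net contains no quadric of rank at most $2$, and $S_N\subset X^\circ$ is a smooth del Pezzo surface of degree $2$.
Let $\tilde U\to U$ be the \'etale $\mathfrak S_8$-cover parametrizing nets with a numbering $o_1,\dots,o_8$ of their base points.

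Fix a point of $\tilde U$, and let $r_{ij}\subset\PP^3$ be the line through $o_i$ and $o_j$.
The quadrics of $N$ containing $r_{ij}$ form a pencil $L_{ij}$.
We obtain two lines on $S_N$ over $L_{ij}$:
\[
\ell_{ij}^+=\{g(r_{ij},Q)\mid Q\in L_{ij}\},\qquad \ell_{ij}^-=\iota(\ell_{ij}^+).
\]

\begin{lem}\label{lem:56}
The curves $\ell_{ij}^\pm$ are the $56$ lines of $S_N$, and $\sgn(\ell_{ij}^\pm)=\pm1$.
We have $\ell_{ij}^+\cdot\ell_{ij}^-=2$.
Two lines with different index pairs have intersection number $1$ if
\begin{itemize}
\item their signs agree and the pairs are disjoint, or
\item their signs differ and the pairs share an index,
\end{itemize}
and they are disjoint otherwise.
\end{lem}
\begin{proof}
No three base points are collinear, since the base locus is finite.
No four are coplanar: the conics through them would form only a pencil, so some quadric of $N$ would contain the plane.
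Hence the $r_{ij}$ are distinct, and two of them meet exactly when they share an index.

A pencil of quadrics containing two distinct lines has a member of rank at most $2$.
Indeed, if the lines meet, some member contains their plane.
If they are skew, the members are $2\times2$ bilinear forms, and one of these is degenerate.
So the $28$ pencils $L_{ij}$ are distinct, and we have found all $56$ lines.
Since $\ell_{ij}^++\ell_{ij}^-\sim H$, we get $\ell_{ij}^+\cdot\ell_{ij}^-=2$.

As $\pi$ splits over $L_{ij}$, this line is tangent to the smooth curve $N\cap\DD$ wherever it meets it.
Two different pencils $L_{ij},L_{kl}$ therefore meet in a smooth quadric $Q$.
The lines $\ell_{ij}^+,\ell_{kl}^+$ pass through the same point of $\pi^{-1}(Q)$ exactly when $r_{ij},r_{kl}$ lie in the same ruling of $Q$, that is, when they are skew.
This gives the remaining intersection numbers.

The lift $Q\mapsto(r_{ij},Q)$ of $\ell_{ij}^+$ has $h$-degree $0$.
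To lift $\ell_{ij}^-$, fix a plane $P\supset r_{ij}$ and write $Q\cap P=r_{ij}+r_Q$ for $Q\in L_{ij}$.
No $Q$ contains $P$, so $r_Q$ runs once through a pencil of lines in $P$.
For smooth $Q$, it lies in the ruling opposite to $r_{ij}$.
Thus $Q\mapsto(r_Q,Q)$ is a lift of $\ell_{ij}^-$ of $h$-degree $1$.
\end{proof}

For $Q\in W$, let $Q^\vee\subset W^\vee$ be the plane of nets containing $Q$, and let $\tilde U_Q\subset\tilde U$ be its preimage.

\begin{lem}\label{lem:monodromy}
The variety $\tilde U$ is irreducible, and so is $\tilde U_Q$ for general $Q$.
\end{lem}
\begin{proof}
The web defines a finite morphism $\varphi\colon\PP^3\to W^\vee$ of degree $8$.
Its fiber over $N$ is the base locus of $N$, and $\varphi^*Q^\vee=Q$ for all $Q\in W$.

Let $N$ be a general point of a component of the branch divisor, and let $Q_0^\vee$ be the tangent plane there.
Near a ramification point $p$ over $N$, we can write $\varphi(u,v,t)=(u,v,t^e)$ in analytic coordinates, with $e\ge2$.
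Then $Q_0$ has a local equation
\[
t^e+(\text{terms of order at least $2$ in }u,v,t^e),
\]
so it is singular at $p$.
As $N$ is general on a surface, $p$ is not on the singular line of any of the ten quadrics of rank $2$.
Hence $Q_0$ has rank $3$.
This forces $e=2$, and it shows that $p$, the vertex of $Q_0$, is the only ramification point over $N$.

The monodromy group of $\varphi$ over a general line of $W^\vee$ is thus generated by transpositions.
It is transitive, since the preimage of the line is a smooth connected intersection of two quadrics.
So it is $\mathfrak S_8$.
A general plane $Q^\vee$ contains such a line.
Hence the smooth varieties $\tilde U$ and $\tilde U_Q$ are connected.
\end{proof}

\section{Rational curves on AM double solids}\label{sec:curves}

From now on $X$ is as in Construction \ref{constr}.
Put $\Mb_d=\Mb_{0,0}(X,d)$, and let $F_d(y)$ be the fiber of the evaluation map $\Mb_{0,1}(X,d)\to X$ over $y$.
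The members of $F_d(y)$ whose marked point lies on a contracted component are covered by the gluing maps
\begin{equation}\label{eq:glue}
\Mb_{0,r+1}\times F_{d_1}(y)\times\dots\times F_{d_r}(y)\longrightarrow F_d(y),
\qquad r\ge2,\quad d_i\ge1,\quad \textstyle\sum d_i=d .
\end{equation}

\subsection{Dimensions of the moduli spaces}\label{sub:dim}

\begin{lem}\label{lem:nonfree}
The nonfree maps with irreducible domain form a locus of dimension at most $2d-1$ in $\Mb_d$.
\end{lem}
\begin{proof}
First let $T$ be an irreducible family of nonfree maps that are birational onto their images.
We may assume $\dim T>0$, so the closure $Y$ of the locus swept out is $X$ or a surface.

If $Y=X$, let $\tilde Y$ be the blow-up of the nodes, with exceptional divisor $E$.
Then $-K_{\tilde Y}=2H-E$.
A general member is free on $\tilde Y$ but not on $X$, so it meets $E$.
Now \eqref{eq:bound} gives $\dim T\le2d-1$.

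If $Y$ is a surface, then $H^2\cdot Y\ge2$.
Otherwise $Y$ would map birationally onto a plane $N$, whereas $S_N$ is irreducible.
On a resolution $\tilde Y$, let $\gamma$ be the genus of a general curve in $|H|$.
Kawamata-Viehweg vanishing and Riemann-Roch give
\[
h^0(K_{\tilde Y}+2H)=h^0(K_{\tilde Y}+H)+\gamma-1+H^2>0 .
\]
So $-K_{\tilde Y}\cdot\tilde C\le2d$ for the moving curve $\tilde C$, and \eqref{eq:bound} again gives $\dim T\le2d-1$.

Finally, a nonfree $m$-sheeted cover is a cover of a nonfree curve of degree $e=d/m$.
Such covers depend on at most $(2e-1)+(2m-2)\le2d-1$ parameters.
\end{proof}

\begin{prop}\label{prop:dim}
Let $d\ge1$.
\begin{enumerate}[(1)]
\item Every component of $\Mb_d$ has dimension $2d$, and its general member is a free map from $\PP^1$.
\item We have $\dim F_d(y)\le2d-1$ for all $y\in X$.
The closed set $B_d\subset X$ where equality holds has dimension at most $1$.
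\end{enumerate}
\end{prop}
\begin{proof}
A stable map to $X$ is a stable map $u\colon C\to W$ together with a section $z\in H^0(u^*\OO(2))$ such that $z^2=u^*\det$ in $H^0(u^*\OO(4))$.
These are $4d+1$ equations on a smooth stack of dimension $4d+(2d+1)$.
So every component of $\Mb_d$ has dimension at least $2d$.

We argue by induction on $d$.
Maps with reducible domain come from the products $\Mb_{0,1}(X,a)\times_X\Mb_{0,1}(X,b)$ with $a+b=d$ and $a,b\ge1$.
The parts of such a product over $X\setminus(B_a\cup B_b)$ and over $B_a\cup B_b$ have dimension at most
\[
3+(2a-2)+(2b-2)\qquad\text{and}\qquad1+(2a-1)+(2b-1)
\]
respectively.
Both numbers equal $2d-1$.
With Lemmas \ref{lem:nonfree} and \ref{lem:standard}(3), this proves (1).

By (1) and Lemma \ref{lem:standard}(2), the maps whose image contains $y$ form a locus of dimension at most $2d-1$ in $\Mb_d$.
The part of $F_d(y)$ where the marked component is not contracted maps to this locus with finite fibers.
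By \eqref{eq:glue}, the rest of $F_d(y)$ has dimension at most $(r-2)+\sum(2d_i-1)=2d-2$.
Lastly, every component of $\Mb_{0,1}(X,d)$ has dimension $2d+1$ and dominates $X$.
So the preimage of a surface has dimension at most $2d$, and $B_d$ contains no surface.
\end{proof}

Let $\Omega\subset\Mb_d$ be a dense open subset.
The universal curve over its complement has dimension at most $2d$, so it meets a general fiber $F_d(x)$ in dimension at most $2d-3$.
Hence the preimage of $\Omega$ is dense in $F_d(x)$, which has pure dimension $2d-2$.

\textit{We now fix a very general point $x\in X$, and put $Q=\pi(x)$.}
The observation above then applies to each of the countably many open sets $\Omega$ that we use.
In particular, for all $a,b\ge1$ we have $x\notin B_b$, and a general member of any component of $F_a(x)$ is a free map from $\PP^1$ avoiding $B_b$.

\subsection{Lines and conics on AM double solids}\label{sub:low}

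\begin{thm}\label{thm:lines}
The space $\Mb_1$ has exactly two components $M_1^+$ and $M_1^-$, of signs $+1$ and $-1$.
Exactly twelve lines pass through $x$.
They are free, and there are six of each sign.
\end{thm}
\begin{proof}
Let $M_1^\pm$ be the closure of the image of the morphism $\tilde U\to\Mb_1$ given by $\ell_{12}^\pm$.
By Lemmas \ref{lem:56} and \ref{lem:monodromy}, these two sets are irreducible and have opposite signs.
They are exchanged by $\iota$.

Let $R$ be any component of $\Mb_1$.
The pairs $(\ell,N)$ with $\ell\in R$ and $\ell\subset S_N$ form an irreducible threefold.
By Lemma \ref{lem:sections} it has finite fibers over $W^\vee$, so it dominates $W^\vee$.
A general $\ell\in R$ thus lies on some $S_N$ with $N\in U$, and it equals $\ell_{12}^+$ or $\ell_{12}^-$ for a suitable numbering.
So $R$ is $M_1^+$ or $M_1^-$.

In affine coordinates on $W$ centered at $Q$, complete the square to write $X$ as
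\[
z^2=(1+q_1+q_2)^2+q_3+q_4,\qquad x=(0,1),
\]
with $q_i$ homogeneous of degree $i$.
A line through $x$ has the form $t\mapsto(tv,z(t))$ with $\deg z\le2$ and $z(0)=1$.
Comparing coefficients gives $z(t)=1+tq_1(v)+t^2q_2(v)$, and identifies $F_1(x)$ with the scheme $\{q_3=q_4=0\}\subset\PP^2$.
By the choice of $x$, this scheme is finite and consists of free lines, so it is reduced by Lemma \ref{lem:standard}(3).
Hence it has twelve points.
Since $\iota$ exchanges $M_1^+$ and $M_1^-$, each has the same number of members through a general point.
\end{proof}

\begin{dfn}\label{dfn:star}
Let $\ell_1,\dots,\ell_d\in F_1(x)$, with repetitions allowed.
A \textit{star} of type $(\ell_1,\dots,\ell_d)$ is a point of the image of $\Mb_{0,d+1}\times\{(\ell_1,\dots,\ell_d)\}$ under \eqref{eq:glue}.
For $d=1$ it is the line $\ell_1$ itself.
\end{dfn}

The stars of a given type form an irreducible family, and by Lemma \ref{lem:standard}(3) each lies on only one component of $F_d(x)$.
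We denote this component by $[\ell_1,\dots,\ell_d]$.
It does not depend on the order of the lines, and its sign is $\prod\sgn(\ell_i)$.

Call a component of $\Mb_d$ or $F_d(x)$ \textit{main} if its general member is not a cover of a line.
For $\ell\in F_1(x)$, the members of $F_d(x)$ with image $\ell$ form a fiber of the Zariski locally trivial map $\Mb_{0,1}(\ell,d)\to\ell$.
This fiber is irreducible of dimension $2d-2$, so it is the component $[\ell,\dots,\ell]$.
All other components of $F_d(x)$ are main.
In particular, $[\ell_1,\dots,\ell_d]$ is main unless all the $\ell_i$ are equal.

\begin{thm}\label{thm:conics}
The space $F_2(x)$ has exactly two main components, one of each sign.
Each contains a star, and the curves of each sweep out $X$.
\end{thm}
\begin{proof}
Let $C$ be a general member of a main component $R$ of $\Mb_2$.
The preimage of a general line of $W$ is an elliptic curve, so the rational curves which are preimages of lines depend on at most $3$ parameters.
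As $\dim R=4$, the curve $C$ maps isomorphically onto a smooth conic, which spans a net $N$.
The resulting map $R\dashrightarrow W^\vee$ has fibers of dimension at most $1$ by Lemma \ref{lem:sections}.
It is therefore dominant, and $N\in U$.

On $S_N$ we have $C^2=0$ by adjunction, so $|C|$ is a conic bundle.
It has a singular fiber, because $S_N$ has Picard number $8$.
By Lemma \ref{lem:56}, we can number the base points so that this fiber is
\[
\ell_{12}^++\ell_{34}^+,\qquad \ell_{56}^-+\ell_{78}^-,\qquad\text{or}\qquad\ell_{12}^++\ell_{13}^- .
\]
By the same lemma the first two curves are disjoint, so they are fibers of the same conic bundle.
Thus, for some numbering, $C$ belongs to one of the two pencils
\begin{equation}\label{eq:pencils}
|\ell_{12}^++\ell_{34}^+|,\qquad|\ell_{12}^++\ell_{13}^-| .
\end{equation}
By the choice of $x$, the same holds for a general member of any main component of $F_2(x)$.

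At each point of $\tilde U_Q$, each pencil in \eqref{eq:pencils} has exactly one member through $x$.
On the open sets where these members are smooth, they define two morphisms to $F_2(x)$.
Since $\tilde U_Q$ is irreducible, every main component of $F_2(x)$ is the closure of one of the two images.
On the other hand, the main components $[\ell_1,\ell_2]$ with $\ell_1\ne\ell_2$ realize both signs.
So there are exactly two main components, and both contain stars.

Let $Y\subset X$ be the irreducible closed set swept out by one of them, and let $N\in Q^\vee$ be general.
Exchanging $o_3$ and $o_5$ changes each of the two classes in \eqref{eq:pencils}.
So $Y\cap S_N$ contains two distinct conics, whose images span $N$.
It follows that the projection $Y\dashrightarrow\PP^2$ from $Q$ is dominant.
By Bertini's theorem, the preimage of a general line of $\PP^2$ is irreducible of dimension $\dim Y-1$.
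This preimage is $(Y\cap S_N)\setminus\pi^{-1}(Q)$, which contains two distinct curves.
Hence $\dim Y=3$.
\end{proof}

\subsection{Higher degree rational curves on AM double solids}\label{sub:high}

\begin{prop}\label{prop:star}
Every component $M$ of $F_d(x)$ contains a star.
\end{prop}
\begin{proof}
We know this for $d\le2$.
Let $d\ge3$ and use induction.
We will break a curve of $M$ and then slide the node to $x$.

The universal curve over $M$ has dimension $2d-1>3$.
So its fiber over some point $y\ne x$ of $X$ contains a complete curve, and by Lemma \ref{lem:BB} some member of $M$ has reducible domain.
Such maps are cut out by the boundary divisor of the smooth stack $\Mb_{0,1}(W,d)$.
Hence $M$ contains an irreducible closed family $D$ of them with $\dim D=2d-3$.
The sources of the maps \eqref{eq:glue} over $x$ have dimension $2d-2-r\le2d-4$.
So the marked component of a general member of $D$ is not contracted.

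Cut such a member at a node on its marked component.
This yields integers $a,b\ge1$ with $a+b=d$ and an irreducible closed set
\[
T\subset\mathcal C_a\times_X\Mb_{0,1}(X,b),\qquad\dim T\ge2d-3,
\]
which the gluing map sends onto $D$.
Here $\mathcal C_a\subset\Mb_{0,2}(X,a)$ is the universal curve over $F_a(x)$.
It has pure dimension $2a-1$, and it maps to $X$ by evaluation $e$ at the second marking.
Let $T'\subset\mathcal C_a$ be the image of $T$.
At a general point of $T'$, the two markings lie on the same noncontracted component.
The fiber of $T\to T'$ over any point $t$ is a closed subset of $F_b(e(t))$.

Suppose that $e(T')\subset B_b$.
An irreducible curve through $x$ meets $B_b$ in a finite set, so $T'\to F_a(x)$ is generically finite onto its image.
This image consists of curves meeting $B_b$, so it has dimension at most $2a-3$.
Then $\dim T\le(2a-3)+(2b-1)=2d-4$, a contradiction.

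The general fiber of $T\to T'$ therefore has dimension at most $2b-2$, which forces $\dim T'=2a-1$.
So $T'$ is the whole universal curve over a component of $F_a(x)$.
By induction, that component contains a star.
Let $t\in T'$ be the point of the universal curve given by the marked point of this star; thus $e(t)=x$, and both markings of $t$ lie on a contracted component.
The fiber of $T$ over $t$ is a closed subset of $F_b(x)$ of dimension at least $\dim T-\dim T'\ge2b-2$.
It contains a component of $F_b(x)$, and hence a star, again by induction.
Gluing this star to $t$ gives a star in $D\subset M$.
\end{proof}

\begin{thm}\label{thm:pointed}
For $d\ge2$, the space $F_d(x)$ has exactly two main components, one of each sign.
The curves of each sweep out $X$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:conics} we may assume $d\ge3$.
By Proposition \ref{prop:star}, the main components are the $[\ell_1,\dots,\ell_d]$ with $\ell_1\ne\ell_2$.
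Both signs occur among them.

Let $m_1\ne m_2$ be lines through $x$ with $\sgn(m_1)\sgn(m_2)=\sgn(\ell_1)\sgn(\ell_2)$.
Then $[\ell_1,\ell_2]=[m_1,m_2]$ by Theorem \ref{thm:conics}.
The image of
\[
\Mb_{0,d}\times[\ell_1,\ell_2]\times\{(\ell_3,\dots,\ell_d)\}
\]
under \eqref{eq:glue} is irreducible, and it contains stars of the types $(\ell_1,\ell_2,\ell_3,\dots,\ell_d)$ and $(m_1,m_2,\ell_3,\dots,\ell_d)$.
Therefore
\begin{equation}\label{eq:move}
[\ell_1,\ell_2,\ell_3,\dots,\ell_d]=[m_1,m_2,\ell_3,\dots,\ell_d].
\end{equation}
The curves of this component sweep out $X$, because those of $[\ell_1,\ell_2]$ do.

Fix a line $\ell\in F_1(x)$ of sign $+1$.
As there are six lines of each sign, we can apply \eqref{eq:move} with $m_1=\ell$ and $m_2\notin\{\ell,\ell_3\}$.
Since $m_2\ne\ell_3$, we can treat the pair $(m_2,\ell_3)$ in the same way, and so on.
After $d-2$ steps the component takes the form $[\ell,\dots,\ell,m,m']$ with $m\ne m'$.
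By \eqref{eq:move} once more, it depends only on $\sgn(m)\sgn(m')$, which is its sign.
\end{proof}

\begin{thm}\label{thm:higher}
For $d\ge2$, the space $\Mb_d$ has exactly four components $R_d^\pm,N_d^\pm$, all of dimension $2d$.
The members of $N_d^\pm$ are $d$-sheeted covers of lines of $M_1^\pm$, and a general member of $R_d^\pm$ is a very free embedding.
\end{thm}
\begin{proof}
The stable maps of degree $d$ onto lines of $M_1^\pm$ form an irreducible closed set $N_d^\pm$ of dimension $2+(2d-2)$.
By Proposition \ref{prop:dim}, $N_d^+$ and $N_d^-$ are components of $\Mb_d$.

Each component of $F_d(x)$ contains free curves, so it maps into exactly one component of $\Mb_d$.
Every component of $\Mb_d$ arises in this way, since its universal curve has a fiber of dimension $2d-2$ over $x$.
The components $[\ell,\dots,\ell]$ give $N_d^+$ and $N_d^-$.
The two main components of $F_d(x)$ give components $R_d^+$ and $R_d^-$, which are distinct because their signs differ.
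By Theorem \ref{thm:pointed} and Lemma \ref{lem:standard}(1), both contain very free curves.
Their general members are therefore very free embeddings by Lemma \ref{lem:standard}(2).
In particular, they differ from $N_d^\pm$.
\end{proof}

Finally, $\Mor(\PP^1,X,d)$ is a $\mathrm{PGL}_2$-torsor over the stack of stable maps with irreducible domain, and these maps are dense in $\Mb_d$ by Proposition \ref{prop:dim}.
Its components thus correspond bijectively to those of $\Mb_d$ and have dimension $2d+3$.
This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The strong form of Movable Bend-and-Break in \cite[Theorem 1.2]{Oka} also follows.
Write either main component of $F_d(x)$ as $[\ell_1,\dots,\ell_d]$, where $\ell_1$ has a prescribed sign.
Attaching $\ell_1$ to the members of $[\ell_2,\dots,\ell_d]$ at their marked points gives an irreducible family in $\Mb_d$.
It contains the image of a star of type $(\ell_1,\dots,\ell_d)$, so it lies in the corresponding $R_d^\pm$.
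Its general member is the union of $\ell_1$ and a free curve.
\end{rem}

\end{document}
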